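# Dictators are most informative for every binary-input channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Courtade–Kumar inequality says that, when uniform bits pass through a binary symmetric channel, no Boolean function of the input carries more information about the output than a single coordinate. We prove it with no assumption on the channel. The channels may be asymmetric, may have arbitrary outputs, and may differ between coordinates. We also determine the equality cases.

## 1. Introduction

Logarithms are natural and $L=\log 2$. Let $H_b$ be binary entropy, $H(x)=H_b(\frac{1-x}2)$, and $\Phi=L-H$.

**Previous results.** Let $X$ be uniform on $\{-1,1\}^n$, and let $Y$ be its output through a binary symmetric channel (BSC) of correlation $\rho$. Courtade and Kumar [1] conjectured that
$$I(f(X);Y)\le I(X_1;Y_1)=\Phi(\rho)$$
for every Boolean $f$. This was proved in 2026 by Ky and Tran [2], Chen et al. [3], Mahdavifar and Beirami [4], Kramer and Saglam [5], and OpenAI [6]. Several strengthenings are known.

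- Kramer and Saglam [5] prove, with $m=\mathbb Ef$, that
$$I(f(X);Y)\le \rho^2H(m)-(\rho^2L-\Phi(\rho))(1-m^2).\tag{KS}$$
- The manuscripts [6] prove the Hellinger conjecture and a sharp contraction inequality for randomized bits.
- Yu [7] proves the Li–Médard conjecture using [6], and [8] treats symmetric $q$-stability for $q\in[1/2,9]$.

All these results concern the BSC. The Courtade–Kumar inequality passes to other *symmetric* channels because the BSC is the least capable symmetric channel of given capacity; see [9] for this argument. To my knowledge, the inequality was not known for asymmetric channels, even the Z-channel.

**Theorem 1.** *Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent pairs, where each $X_i$ is uniform on $\{-1,1\}$ and each $Y_i$ is arbitrary. Put $c=\max_i I(X_i;Y_i)$. For every $f:\{-1,1\}^n\to\{-1,1\}$,*
$$I(f(X);Y)\le\Big(1-\tfrac12(\mathbb Ef)^2\Big)\,c\le c .$$
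*If $0<c<L$, then $I(f(X);Y)=c$ exactly when $f=\pm x_i$ for some $i$ with $I(X_i;Y_i)=c$.*

The main theorem of [2] is the bound $I(f(X);Y)\le c$ for identical BSCs. What is new is the removal of all assumptions on the channels. For the BSC itself, I do not claim to improve the refinements above.

**Comparison with a BSC does not give Theorem 1.** Take the Z-channel that sends $-1$ to $-1$ with probability $\varepsilon$ and otherwise outputs $1$. Let $f$ be the AND of $k$ bits. Expanding to first order as $\varepsilon\to0$ gives
$$I(f(X);Y)/c\to-k\log_2(1-2^{-k}).$$
For $k=2$ this is $0.830$, while the BSC with the same $c$ gives $2/3$. For $k=10$ it is $0.01410$, while the right side of (KS), divided by $c$, tends to $0.01398$. So even (KS) fails for asymmetric channels.

**Method.** The induction on a coordinate with small Fourier coefficient, the potential mixing entropy and variance, and the idea of Lemma 7 are from Kramer and Saglam [5]. Their induction step uses the symmetry of the channel. We replace it by a differential comparison (Section 4) and a data-processing inequality valid for all binary-input channels (Lemma 6).

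We do not use the BSC theorem. We quote two inequalities.

- **Topsøe [10]:** $H(z)\le L(1-z^2)^{1/(2L)}$ for $|z|\le1$.
- **Mrs. Gerber's lemma [11]:** if $y,\rho\in[0,1]$ and $\mathbb EH(Z)=H(\rho)$, then $\mathbb EH(yZ)\ge H(y\rho)$.

Every numerical step is an evaluation of an elementary function at a stated point. Computed values are rounded to the digits shown.

## 2. The induction

Put $V(x)=1-x^2$ and $\Psi=H-LV$. The series
$$\Phi(x)=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}$$
gives $x^2/2\le\Phi(x)\le Lx^2$, so $\Psi\ge0$. The cases $c=0$ and $c=L$ of Theorem 1 are immediate. Assume $0<c<L$ and write
$$h=L-c=Lt^2,\qquad 0<t<1.$$

By additionally revealing each $X_i$ with a suitable probability, we may assume that $I(X_i;Y_i)=c$ for all $i$. This can only increase $I(f(X);Y)$. The variables $Z_i=\mathbb E[X_i\mid Y_i]$ are then independent and satisfy
$$|Z_i|\le1,\qquad \mathbb EZ_i=0,\qquad \mathbb EH(Z_i)=h.\tag{1}$$
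Identify $f$ with its multilinear extension. The conditional entropy of $f(X)$ given $Y$ is
$$e(f)=\mathbb EH(f(Z_1,\dots,Z_n)).$$
Define
$$b(x)=hV(x)+\alpha\Psi(x),\qquad \alpha=\begin{cases}0,&t\le3/5,\\ t^3,&t>3/5.\end{cases}$$

**Proposition 2.** *For independent variables satisfying (1), every Boolean $f$ of mean $m$ has $e(f)\ge b(m)$. The inequality is strict if $f$ depends on at least two variables.*

*Proof of Theorem 1.* The proposition and $\Phi(m)\ge m^2/2$ give
$$I(f(X);Y)\le H(m)-b(m)\le c-\Big(\frac{1-\alpha}2-h+\alpha L\Big)m^2.$$
The coefficient in parentheses is at least $c/2$. For $t\le 3/5$ this says $h\le1-L$. For $t>3/5$ it says $(1-L)(1+t)\ge(2L-1)t^2$. Both hold. The equality statement follows from strictness. ∎

We prove Proposition 2 by induction on $n$. Constants and signed coordinates give equality, so assume that $f$ depends on all its $n\ge2$ variables. Condition (1) is invariant under $Z_i\mapsto-Z_i$, and $b$ is even. We may therefore assume that $m\ge0$ and that all $\hat f(i)=\mathbb E[f(X)X_i]$ are nonnegative. Put
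$$\mu=\frac{1-m}2,\qquad \nu=1-\mu,\qquad V=V(m)=4\mu\nu,\qquad d=\min_i\hat f(i).$$

Choose a minimizing coordinate $i$. Let $f_\pm$ be the two sections in that coordinate, and put $Z=Z_i$. Then
$$f(Z_1,\dots,Z_n)=g+\delta Z,$$
where $(g,\delta)$ is independent of $Z$, $|g|+|\delta|\le1$, $\mathbb Eg=m$, and $\mathbb E\delta=d$. Put
$$F(z)=\mathbb EH(g+\delta z),\qquad \bar e=\tfrac12(F(1)+F(-1)),\qquad \Delta=\mathbb E|\delta|\ge d.$$
Thus $e(f)=\mathbb EF(Z)$. By induction, $F(\pm1)=e(f_\pm)\ge b(m\pm d)$.

The variable $\delta$ is a nonzero multilinear polynomial in independent nondegenerate variables, so $\Delta>0$. Hence $F$ is strictly concave. Since $\mathbb P(|Z|<1)>0$, we get $e(f)>\bar e$. This settles the case $d=0$. From now on $d>0$.

**Lemma 3.** *One of the following holds.*

- **(G)** $d\le\min\{2\mu,\ \mu+\frac1{16},\ \frac\mu2+\frac5{32},\ \frac38\}$.
- **(C)** $n\in\{2,3\}$ *and* $\mu=2^{-n}$*, so $f$ is a conjunction up to signs.*
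- **(M)** $n=3$, $m=0$, $d=1/2$.
- **(T)** $n=4$, $m=d=3/8$.

*Proof.* Let $A=f^{-1}(-1)$. Since $\hat f(i)=-2\mathbb E[1_AX_i]$, we have $d\le2\mu$, and $2^{n-1}d$ is an integer with the parity of $|A|$. For $k\le n$ and real $\theta$,
$$kd\le2\theta\mu+2\,\mathbb E(X_1+\dots+X_k-\theta)_+ .$$
The choices $(k,\theta)=(2,0),(4,0),(4,2),(5,1)$ give, respectively,
$$d\le\tfrac12,\qquad d\le\tfrac38,\qquad d\le\mu+\tfrac1{16},\qquad d\le\tfrac25\mu+\tfrac7{40}.$$

Suppose that $n\ge4$ and (G) fails. Then $\frac\mu2+\frac5{32}<d\le\mu+\frac1{16}$, so $\mu>\frac3{16}$ and $d>\frac14$. For $n\ge5$ this contradicts the last bound. For $n=4$ it forces $d=\frac38$ and $5\le|A|<7$. Parity then gives (T).

Suppose that $n\le3$. If $|A|=1$, we have (C). If $|A|=2$, then $d=0$. If $|A|=3$, then $(\mu,d)=(\frac38,\frac14)$, which satisfies (G). If $|A|=4$, we have (M). ∎

In case (M), both sections are conjunctions of two variables, up to signs. In case (T), one section is balanced and the other is a conjunction of three variables.

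## 3. Conjunctions

**Lemma 4.** $e(\mathrm{AND}_2)\ge0.809\,h$ *and* $e(\mathrm{AND}_3)\ge0.5369\,h$.

The underlying scalar inequality is known from work on union-closed families by Boppana, Chase–Lovett, Yuster and Ho [12]. We include a proof, following Ho.

*Proof.* For $x=e^{-T}$, let $\Gamma(T)=H_b(x)/x$. Then $\Gamma'(T)=-\log(1-x)/x$, so $\Gamma$ is concave. Moreover,
$$\frac{\Gamma(T)}{T\Gamma'(T)}=\int_0^1\big(x^a+(1-x)^a\big)\,da,$$
which is strictly concave in $x$ and symmetric about $1/2$. Hence the derivative of $\Gamma(kT)/\Gamma(T)$ has the sign of $1-x-x^k$. The minimum of this ratio is therefore $x_k^{1-k}$, where $x_k^k=1-x_k$.

Let $P_i=(1+Z_i)/2=e^{-T_i}$. Concavity gives $\Gamma(\sum_iT_i)\ge\frac1k\sum_i\Gamma(kT_i)$, so
$$H_b(P_1\cdots P_k)\ge\frac{x_k^{1-k}}k\sum_iH_b(P_i)\prod_{j\ne i}P_j .$$
This also holds when some $P_i=0$. Taking expectations gives $e(\mathrm{AND}_k)\ge(2x_k)^{1-k}h$. The constants for $k=2,3$ are $0.80902$ and $0.53697$. ∎

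**Lemma 5.** *In case (C), $e(f)>b(m)$.*

*Proof.* For $n=2$ we have $V=3/4$ and $\Psi(m)/L=0.061278$. For $n=3$ we have $V=7/16$ and $\Psi(m)/L=0.106064$. Since $b(m)\le h(V+t\Psi(m)/L)$, Lemma 4 suffices for $t\le t_n$, where $t_2=0.96$ and $t_3=0.935$.

For $t\ge t_n$, the required inequality is
$$\frac{I(f(X);Y)}c<V+\frac{\Psi(m)}L\Big(1+\frac{t^2}{1+t}\Big).\tag{2}$$
Let $D$ be binary relative entropy and $\eta(y)=-\log_2(1-y/2)$. We claim that
$$D(xy\,\|\,y/2)\le\eta(y)\,D(x\,\|\,1/2)\qquad(0\le x,y\le1).$$
For $0<y<1$, the right side minus the left vanishes at $x=0$ and has a double zero at $x=1/2$. Its second derivative has the sign of $\eta(y)(1-xy)-y(1-x)$, which increases in $x$. By Rolle's theorem, the difference changes from concave to convex in $(0,1/2)$. It is thus nonnegative on the convex part, and then also on the concave part. The cases $y=0,1$ are trivial.

The claim and the chain rule give
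$$I(f(X);Y)\le c\sum_{j=1}^n\mathbb E\,\eta\big(2^{j-n}P_1\cdots P_{j-1}\big).\tag{3}$$
Comparing second derivatives, and using $(1-rz)^2\ge(1-r^2)(1-z^2)$, gives
$$-\log(1-rz)-rz\le\frac{r^2}{1-r^2}\Phi(z).$$
With $r=y/(4-y)$, this yields
$$\mathbb E\,\eta(yP_j)\le\eta(y/2)+\frac{y^2}{8(2-y)}(1-t^2).$$
The last fraction is at most $y/8$, and it equals $1/48$ at $y=1/2$. By (3), the left side of (2) is therefore at most
$$2\log_2\tfrac43+\tfrac18(1-t^2)\quad(n=2),\qquad 3\log_2\tfrac87+\tfrac5{48}(1-t^2)\quad(n=3).$$
These bounds decrease in $t$, and the right side of (2) increases. At $t=t_n$ the comparisons are $0.83987<0.84009$ and $0.59104<0.59148$. ∎

## 4. The induction step for $t\le3/5$

Here $b(x)=hV(x)$. Write $h=H_b(p)$ with $p<1/2$. Then $p<0.07$, since $H_b(0.07)>0.36L$.

In cases (G) and (T), put $d_1=d\le3/8$. In case (M), put $d_1=\sqrt{0.191}$. By induction or Lemma 4,
$$F(\pm1)\ge hV(m\pm d_1).\tag{4}$$
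Let $Q(z)=\mathbb EV(g+\delta z)$, so that $Q(z)\le F(z)/L$. For $|z|<1$, Cauchy–Schwarz gives
$$-F''(z)=\mathbb E\frac{\delta^2}{V(g+\delta z)}\ge\frac{\Delta^2}{Q(z)}.\tag{5}$$
Terms with $\delta=0$ are read as zero. The integrand is at most $1/(1-z^2)$, which justifies the differentiation.

### 4.1. The range $1/60\le p\le0.07$

Put $v=4p(1-p)$. Since $\Phi$ is convex and increasing in $z^2$, Jensen's inequality gives $\mathbb E(1-Z^2)\ge v$. Define
$$G(z)=hV(m+d_1z)+hd_1^2(1/v-1)(1-z^2).$$
Then $\mathbb EG(Z)\ge hV$, and $F\ge G$ at $\pm1$. It suffices to show that $F>G$ on $(-1,1)$.

Otherwise $F-G$ has a nonpositive minimum at an interior point. At that point, (5) gives
$$\frac{2hd_1^2}v=-G''\ge-F''\ge\frac{Ld^2}{G}\ge\frac{Ld^2}{h(1-d_1^2+d_1^2/v)}.$$
Hence
$$32L\le\Big(\frac hv\Big)^2\cdot\frac{64d_1^2}{d^2}\big((1-d_1^2)v+d_1^2\big)\le\Big(\frac hv\Big)^2(55v+9).\tag{6}$$
In case (M), the factor after the dot is less than $39.6v+9.4$, and we used $v>0.06$.

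The tangent to $v$ at $p=0.07$ gives
$$55v+9\le \ell(p):=189.2p+10.078.$$
The function $\ell^{-1/2}$ is concave in $\log p$ on our range, because $189.2p\le2\cdot10.078$. On the other hand, with $T=-\log p$,
$$\frac{4h}v=\frac T{1-e^{-T}}+\sum_{j\ge0}\frac{e^{-jT}}{j+1}$$
is convex in $T$. So $h/v-\sqrt{32L/\ell}$ is convex in $\log p$.

At $p=1/60$ and $p=0.07$, the values of $(h/v)^2\ell$ are $22.122$ and $22.127$. Both are below $32L=22.181$. The convex function is therefore negative throughout the range, contradicting (6).

### 4.2. The range $p\le1/60$

Put $\tau=h/L$, so that $2p\le\tau<1/8$. Let
$$y=(1+8\tau/3)^{-1/2}>0.866,\qquad \rho=1-2p,\qquad w=1+\log(1/p)>5.09.$$
We have $h\le pw$ and $1/y\le1+4\tau/3$. Thus
$$\frac{1+y\rho}{1-y\rho}\ge\frac1{2\tau/3+p}\ge\frac1{p(w+1)}.$$
Mrs. Gerber's lemma and $H'=-\operatorname{artanh}$ give
$$\mathbb EH(yZ)-H(y)\ge py\log\frac{1+y\rho}{1-y\rho}\ge py\big(w-1-\log(w+1)\big)\ge0.388\,h.\tag{7}$$
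The last step holds because $(w-1-\log(w+1))/w$ increases and exceeds $0.4485$ at $w=5.09$.

Let $M=\max\{1,\ F(1)/h,\ F(-1)/h,\ 8d/3\}$. Since $\delta^2\le|\delta|$,
$$Q(z)=\tfrac{1+z}2Q(1)+\tfrac{1-z}2Q(-1)+(1-z^2)\mathbb E\delta^2\le M\tau+\Delta(1-z^2).$$
By (5) and $\Delta\ge d$,
$$-F''(z)\ge\frac{d^2}{M\tau+d(1-z^2)}\ge\frac{8d^2}{3M}\cdot\frac{y^2}{1-y^2z^2}.$$
So $F(z)-\frac{8d^2}{3M}H(yz)$ is concave. Using $\mathbb EZ=0$ and (7), we obtain
$$e(f)\ge\bar e+1.03\,hd^2/M.\tag{8}$$

Suppose that $e(f)\le hV$, so also $\bar e\le hV$.

In cases (G) and (T), write $\bar e=h(V-d^2+\sigma d^2)$ with $0\le\sigma\le1$. By (4), $F(\pm1)\le h+2\sigma hd^2$, so $M\le1+\sigma$. Then (8) gives $1-\sigma\ge1.03/(1+\sigma)$, which is impossible.

In case (M), (4) gives $F(\pm1)\le1.191h$, so $M=4/3$. Then (8) gives $e(f)\ge(0.809+1.03\cdot\frac3{16})h>h$, again a contradiction.

## 5. Three inequalities

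Put
$$K=F(0)-\bar e,\qquad I_0=H(m)-\tfrac12\big(H(m+d)+H(m-d)\big),$$
$$Q=\mathbb EV(g)>0,\qquad \Lambda=\frac1Q-\frac1V\ge0.$$
The first lemma says that a binary-input channel with uniform input and conditional entropy $Lt^2$ contracts information by a factor at most $1-t^3$.

**Lemma 6.** $e(f)\ge\bar e+t^3K$.

*Proof.* Let $k(x)=(1+x)\log(1+x)$ and
$$\psi_q(z)=\tfrac{1+z}2k(q)+\tfrac{1-z}2k(-q)-k(qz).$$
For $\delta\neq0$, direct expansion gives
$$H(g+\delta z)-\tfrac{1+z}2H(g+\delta)-\tfrac{1-z}2H(g-\delta)=\tfrac{1+g}2\psi_{\frac\delta{1+g}}(z)+\tfrac{1-g}2\psi_{\frac{-\delta}{1-g}}(z).\tag{9}$$
Also $\psi_{-q}(z)=\psi_q(-z)$ and $\psi_q(0)=\Phi(q)$. It therefore suffices to prove that $\mathbb E\psi_q(Z)\ge t^3\Phi(q)$ for $0<q\le1$ and every $Z$ satisfying (1).

Differentiating twice in $q$ shows that, for $|z|<1$,
$$\psi_q(z)=(1-z^2)\int_0^q\frac{q-s}{1-s^2}\,\frac{ds}{1+sz}=\Phi(q)(1-z^2)\,\mathbb E\frac1{1+Sz}.$$
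Here $S$ has density proportional to $\frac{(q-s)_+}{1-s}\cdot\frac1{1+s}$ on $(0,1)$. Both factors are nonincreasing, which has two consequences.

First, $\mathbb ES$ is at most the mean of the density $1/(L(1+s))$, namely $(1-L)/L<4/9$. Second, $S$ has the law of $RU$, where $U$ is uniform on $[0,1]$ and $R\in[0,1]$ is independent of $U$.

Put $r=\mathbb ER=2\mathbb ES<8/9$, and write $1+rz=e^{2y}$. Jensen's inequality in $R$ gives
$$\mathbb E\frac1{1+Sz}\ge\frac{\log(1+rz)}{rz}=e^{-y}\frac y{\sinh y}\ge e^{-y-y^2/6}.$$
Cauchy–Schwarz, applied to the logarithmic series, gives
$$4y^2\le\log^2\frac1{1-r|z|}\le\log\frac1{1-r^2}\,\log\frac1{1-z^2}\le1.6\log\frac1{1-z^2}.$$
Since $16/15<3/(4L)$, Topsøe's inequality yields
$$\frac{\psi_q(z)}{\Phi(q)}\ge\frac{(1-z^2)^{16/15}}{\sqrt{1+rz}}\ge\frac{(H(z)/L)^{3/2}}{\sqrt{1+rz}}.$$
This also holds at $z=\pm1$. Finally, Hölder's inequality and $\mathbb E(1+rZ)=1$ give
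$$t^2=\mathbb E\frac{H(Z)}L\le\Big(\mathbb E\frac{(H(Z)/L)^{3/2}}{\sqrt{1+rZ}}\Big)^{2/3}.\qquad∎$$

**Lemma 7.** *We have $K\ge I_0+\kappa d^2\Lambda$ with $\kappa=1/2$. In case (M) we may take $\kappa=4/7$.*

*Proof.* The function $\xi(x)=\Phi(x)/x$ is increasing and convex on $[0,1]$. It has $\xi'(0)=1/2$ and $\xi'(1/2)=2\log\frac43>4/7$. By (9) at $z=0$ and Jensen's inequality with weights $|\delta|/\Delta$,
$$K=\frac12\sum_\pm\mathbb E\Big[|\delta|\,\xi\Big(\frac{|\delta|}{1\pm g}\Big)\Big]\ge\frac d2\sum_\pm\xi(a_\pm),\qquad a_\pm=\frac1\Delta\mathbb E\frac{\delta^2}{1\pm g}.$$
Cauchy–Schwarz gives $a_\pm\ge d/(1\pm m)$ and $a_++a_-\ge2d/Q$. Since $I_0=\frac d2\sum_\pm\xi(\frac d{1\pm m})$, convexity gives
$$K-I_0\ge\xi'\Big(\frac d{1+m}\Big)d^2\Lambda.\qquad∎$$

**Lemma 8.** *We have*
$$F(0)\ge\frac L{1/V+\Lambda}\qquad\text{and}\qquad F(0)\ge H(m)-\frac{V\Lambda}{\sqrt{1/\nu+4\Lambda}}.$$
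*Both right sides decrease in $\Lambda$.*

*Proof.* The first bound follows from $H(x)\ge LV(x)$. For the second, define
$$\varphi(x)=\begin{cases}H_b(x)/x,&0<x\le1/2,\\4L(1-x),&1/2\le x\le1.\end{cases}$$
On the first interval, $\varphi'(x)=\log(1-x)/x^2$ increases to $-4L$. So $\varphi$ is convex, and $x\varphi(x)\le H_b(x)$.

Put $P=(1-g)/2$. Jensen's inequality with weights $P/\mu$ gives $F(0)\ge\mu\varphi(y)$, where
$$y=\frac{\mathbb EP^2}\mu=1-\frac Q{4\mu},\qquad \frac y{1-y}=\frac\mu\nu(1+4\nu\Lambda).$$

We use the inequality $\log(1+a)\le a/\sqrt{1+a}$ for $a\ge0$. It gives $x(1-x)|\varphi'(x)|\le\sqrt{1-x}\le\sqrt\nu$ on $[\mu,1/2]$. On $[1/2,1]$ the same quantity is at most $L<\sqrt\nu$. Integrating from $\mu$ to $y$ gives
$$H(m)-F(0)\le\mu\sqrt\nu\,\log(1+4\nu\Lambda)\le\frac{V\Lambda}{\sqrt{1/\nu+4\Lambda}}.\qquad∎$$

## 6. The induction step for $t>3/5$

### 6.1. Two sufficient conditions

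Put $s=1-t^3$ and $\lambda=L(1-t)/t$, so that $b(x)=t^3(H(x)+\lambda V(x))$. Take $\kappa=4/7$ in case (M) and $\kappa=1/2$ otherwise.

Suppose that $e(f)\le b(m)$. Given any lower bound $B\le\bar e$, set
$$K_*=\frac{b(m)-B}{t^3},\qquad \Lambda_*=\frac{K_*-I_0}{\kappa d^2}.$$
Lemma 6 gives $K\le K_*$ and
$$F(0)=(\bar e+t^3K)+sK\le b(m)+sK_*=B+K_*.$$
Lemma 7 gives $\Lambda\le\Lambda_*$. By the first bound of Lemma 8, we reach a contradiction if
$$\frac L{1/V+\Lambda_*}>B+K_*.\tag{A}$$

The induction hypothesis always allows the *standard choice* $B=\frac12(b(m+d)+b(m-d))$. For this choice, $K_*=I_0+\lambda d^2$ and $\Lambda_*=\lambda/\kappa$. Substitute these in the second bound of Lemma 8 and divide by $sV$. We also reach a contradiction if
$$J:=\frac{H(m)-I_0}V>W(t),\tag{B}$$
where
$$W(t)=\frac LN\Big(t^2+\frac1{\kappa\sqrt P}\Big)+\frac{\lambda d^2}V,\qquad N=1+t+t^2,\qquad P=\frac{t^2}\nu+\frac{4Lt(1-t)}\kappa .$$
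It remains to show that (A) or (B) always holds.

**The function $W$ is convex on $[3/5,1]$.** On this interval $(\log N)''<0$, $P''<-5.7$, and $P\le2t^2+8Lt(1-t)<9/4$. Thus $R=1/(\kappa N\sqrt P)$ satisfies $R\ge7/18$ and $(\log R)''\ge-P''/(2P)>1$. Hence $R''\ge7/18$. Also
$$\Big(\frac{t^2}N\Big)''=\frac{2(1-3t^2-t^3)}{N^3}\ge-\frac{6t^3}{(3t)^3}=-\frac29.$$
Since $\lambda$ is convex, so is $W$. It is therefore enough to check (B) at the endpoints of a $t$-interval.

The following values are used below.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $H_b(j/16)$ | .233792 | .376770 | .482578 | .562335 | .621086 | .661563 | .685314 |

### 6.2. Case (G)

The pair $(\mu,d)$ lies in the polygon with vertices
$$(0,0),\quad(\tfrac1{16},\tfrac18),\quad(\tfrac3{16},\tfrac14),\quad(\tfrac7{16},\tfrac38),\quad(\tfrac12,\tfrac38),\quad(\tfrac12,0).$$
Mutual information is convex in the channel, so $I_0=I(f(X);X_i)$ is jointly convex in $(\mu,d)$. Its values at the vertices are $0$, $.04541$, $.05514$, $.07337$, $.07206$, $0$. The function $m^2+7d^2$ is also convex. Checking the vertices gives
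$$I_0\le0.074,\qquad I_0\le0.0785-0.0365m,\qquad d^2\le V/7.\tag{10}$$

**Upper bounds for $W$.** Replace $d^2/V$ by $1/7$. Then
$$W(1)\le0.595+0.115m,\qquad W(\tfrac45)\le0.595+0.115m,\qquad W(\tfrac35)<0.738.\tag{11}$$
Indeed, $W(1)=\frac L3(1+2\sqrt\nu)\le\frac L6(5+m)$. The function $W(4/5)$ is concave in $m$, with value $0.5925$ and slope $0.1140$ at $m=0$. The function $W(3/5)$ increases in $\nu$ and equals $0.7373$ at $\nu=1$.

**Lower bounds for $J$.** For $m\le3/4$, (10) gives
$$V(J-0.595-0.115m)\ge\big(0.0196-0.0785m+0.095m^2\big)+\big(0.115m^3-\Phi(m)+\tfrac12m^2\big).$$
The quadratic has negative discriminant. The second bracket is nonnegative, because $(\Phi(m)-m^2/2)/m^3$ increases and equals $0.0833$ at $m=3/4$. So $J>0.595+0.115m$.

For $3/4\le m\le7/8$, the function $H(m)-0.738V-0.0785+0.0365m$ is concave. Its endpoint values are $0.0028$ and $0.0143$. So $J>0.738$.

For $m\ge7/8$, the bound $d\le2\mu$ gives
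$$H(m)-I_0\ge\tfrac12H_b(2\mu)\ge8\mu H_b(1/8)>3\mu .$$
So $J>3/4$.

By (11) and convexity, (B) holds whenever $t\ge4/5$ or $m\ge3/4$.

**The rectangle $3/5\le t\le4/5$, $0\le m\le3/4$.** We prove (A) with the standard choice.

With $a=2LV$, the left side of (A) is $LVt/(t+a(1-t))$. Its second derivative in $t$ is at most $2LVa(a-1)_+<1.1LV$. The right side is
$$Lt^2(V-d^2)+\tfrac12t^3\big(\Psi(m+d)+\Psi(m-d)\big)+I_0+Ld^2(1/t-1),$$
whose second derivative is at least $2LV$. The difference is concave in $t$, so we need only consider $t=3/5$ and $t=4/5$.

By (10), the difference is at least
$$\Omega=\frac{LV}{1+2\lambda V}-Lt^2V-t^3\Psi(m)-s\Big(\iota+\frac{\lambda V}7\Big),$$
where we take $\iota=0.074$ at $t=3/5$ and $\iota=0.0785-0.0365m$ at $t=4/5$.

Put $x=m^2$. The entropy series gives $\partial_x^2\,\Phi(\sqrt x)\le1/(4V)$, so
$$\partial_x^2\Omega\le-\frac{4L\lambda}{(1+2\lambda V)^3}+\frac{t^3}{4V}.$$
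This is negative if $t^3(1+2\lambda V)^3<16L\lambda V$. By convexity in $V$, that condition need only be checked at $m=0$ and $m=3/4$.

| $t$ | $m$ | $t^3(1+2\lambda V)^3$ | $16L\lambda V$ | $\Omega$ |
|---|---|---|---|---|
| 3/5 | 0 | 1.539 | 5.125 | 0.00092 |
| 3/5 | 3/4 | 0.598 | 2.242 | 0.01023 |
| 4/5 | 0 | 1.250 | 1.922 | 0.02075 |
| 4/5 | 3/4 | 0.782 | 0.841 | 0.00137 |

Thus $\Omega$ is concave in $x$ and positive at both endpoints. This proves (A) on the rectangle and completes case (G).

### 6.3. Cases (M) and (T)

For $t\ge0.9$, condition (B) follows from convexity and these values.

| Case | $J$ | $W(0.9)$ | $W(1)$ |
|---|---|---|---|
| (M) | 0.5623 | 0.5385 | 0.5170 |
| (T) | 0.6225 | 0.6148 | 0.6142 |

For $0.6\le t\le0.9$, we use (A) with $B=\beta h$. Lemma 4 allows $\beta=0.809$ in case (M). In case (T), the balanced section has conditional entropy at least $h$ by induction, so Lemma 4 allows $\beta=0.768$.

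Now $K_*=\Psi(m)+L(V-\beta)/t$, and (A) reads
$$\frac{Lt}{a_0t+a_1}>\beta Lt^2+\Psi(m)+\frac{L(V-\beta)}t,\tag{12}$$
where
$$a_0=\frac1V+\frac{\Psi(m)-I_0}{\kappa d^2},\qquad a_1=\frac{L(V-\beta)}{\kappa d^2}.$$
The table below shows that $a_0,a_1>0$. So the left side of (12) is concave, while the right side is convex. It suffices to check the endpoints.

| Case | $a_0$ | $a_1$ | (12) at $t=0.6$ | (12) at $t=0.9$ |
|---|---|---|---|---|
| (M) | 0.0843 | 0.9267 | $0.4255>0.4225$ | $0.6222>0.6013$ |
| (T) | 0.3001 | 0.9008 | $0.3848>0.3226$ | $0.5328>0.5270$ |

Hence $e(f)>b(m)$ in every case of Lemma 3 and for every $t\in(0,1)$. This proves Proposition 2 and Theorem 1. ∎

## References

1. T. Courtade and G. Kumar, *Which Boolean functions maximize mutual information on noisy inputs?*, IEEE Trans. Inform. Theory 60 (2014).
2. Vu Khac Ky and Tuan Tran, *Dictators are most informative*, arXiv:2609.24184.
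3. Z. Chen, A. Gohari, A. Javanmard, H. Lin, V. Mirrokni, C. Nair and D. Woodruff, *A proof of the most informative Boolean function conjecture*, arXiv:2609.24931.
4. H. Mahdavifar and A. Beirami, *The most informative bit and beyond*, arXiv:2609.26444.
5. D. Kramer and M. Saglam, *On the most informative Boolean function under noise*, arXiv:2611.05430.
6. OpenAI, *Hellinger contraction with arbitrary Boolean output bias* and *Sharp binary-information contraction on the discrete cube*, manuscripts, September 2026.
7. L. Yu, *Noise stability on the hypercube: order 7/8*, arXiv:2611.00868.
8. *A proof of the symmetric q-stability conjecture for Boolean functions on [1/2, 9]*, arXiv:2612.11578.
9. W. Huleihel and O. Ordentlich, *How to quantize n outputs of a binary symmetric channel to n−1 bits?*, arXiv:1701.03119.
10. F. Topsøe, *Bounds for entropy and divergence for distributions over a two-element set*, J. Inequal. Pure Appl. Math. 2 (2001).
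11. A. Wyner and J. Ziv, *A theorem on the entropy of certain binary sequences and applications I*, IEEE Trans. Inform. Theory 19 (1973).
12. R. Boppana, *A useful inequality for the binary entropy function* (2023); Z. Chase and S. Lovett, *Approximate union closed conjecture* (2022); R. Yuster, *Almost k-union closed set systems* (2023); B. S. Ho, *A generalization of Boppana's entropy inequality* (2026). arXiv preprints.
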